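\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\dlog}{d\log}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\title[Steinberg relation for Seidel classes]{Steinberg relation for Seidel classes and a dilogarithm identity in equivariant quantum $K$-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every flag variety $G/P$, we prove that the Seidel classes, the line bundles and the Novikov variables of $QK_T(G/P)$ satisfy a relation in Milnor's group $K_2$. It follows that the line bundles and the Seidel classes are given by the derivatives of one potential, which is a finite sum of dilogarithms and products of logarithms of algebraic functions. This is the structure that the Bethe ansatz gives for Grassmannians. We compute the total variation of the potential, obtaining a dilogarithm identity for each $G/P$. We also show that the potential is the exponential growth rate, as $q\to1$, of the Macdonald polynomials at $t=0$.
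\end{abstract}
\maketitle

\section{Introduction}

Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a proper parabolic subgroup of a simply connected simple complex group $G$. Write $I$ for the set of Dynkin nodes, $I_P$ for the nodes of $P$, and $R_P\subset R$ for the corresponding root systems. Put
\[
J=I\setminus I_P,\qquad N=R^+\setminus R_P .
\]
The equivariant quantum $K$-ring $QK_T(G/P)$, in its polynomial form \cite{ACT}, is free over $R(T)[Q_i\mid i\in J]$ on the Schubert classes. For $w$ in the Weyl group $W$, we write $\cO^w$ for the class of the coset $wW_P$. We set $Q_j=1$ for $j\in I_P$, and $Q^\beta=\prod_{i\in I}Q_i^{\pair{\varpi_i}{\beta}}$ for $\beta$ in the coroot lattice $Q^\lor$.

For a Grassmannian, this ring is described by Bethe equations \cite{GK}, which are the critical point equations of a finite sum of dilogarithms. Physics predicts such a potential whenever the target is a gauge-theoretic quotient \cite{NSh,KW}. The potential is read off from the quotient presentation, so the prediction says nothing about a general $G/P$. The purpose of this paper is to construct the potential for all $G/P$, with the Seidel representation in place of a quotient presentation, and to derive two consequences of its existence.

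\subsection{Seidel classes}
The $K$-theoretic Peterson isomorphism of Kato \cite{Kato,Kato2} gives a group homomorphism
\[
Q^\lor\longrightarrow QK_T(G/P)[Q^{-1}]^\times,\qquad \gamma\longmapsto S_\gamma ,
\]
where $S_\gamma$ is the image of the $T$-fixed point $t_\gamma$ of the affine Grassmannian. We call $S_\gamma$ the \emph{Seidel class} of $\gamma$. After roots of the Novikov variables are adjoined, the definition extends to all coweights. For a minuscule fundamental coweight, the Seidel class is a monomial times a Schubert class, and Ikeda, Kouno and Naito \cite{IKN} determined its action on the Schubert basis. In general $S_\gamma$ is a long combination of Schubert classes.

\subsection{Steinberg relation}
For $i\in J$, let $L_i=e^{\varpi_i}(1-\cO^{s_i})$. This is the class of the homogeneous line bundle dual to the $i$-th Schubert divisor. For a field $k$, we write $\{a,b\}\in K_2(k)$ for the Steinberg symbol.

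\begin{thm}\label{thm:main}
Let $k$ be a field, and let $\chi\colon QK_T(G/P)[Q^{-1}]\to k$ be a ring homomorphism with $\chi(L_i)\ne0$ for all $i\in J$. Then
\[
\sum_{i\in J}\{\chi(L_i),\chi(Q_i)\}=\sum_{i\in I}\{\chi(e^{\varpi_i}),\chi(S_{\alpha_i^\lor})\}
\quad\text{in }K_2(k)\otimes\QQ .
\]
\end{thm}

In particular, the left-hand side vanishes at every such point of the non-equivariant spectrum.

\subsection{The potential}
Let $T_{>0}$ be the set of $x\in T$ at which all characters $e^\mu$ are positive, and let $\mathcal U=T_{>0}\times\R_{>0}^J$, with coordinates $(x,Q)$. For real $z\neq0,1$, put
$\mathrm{L}(z)=\operatorname{Re}\Li(z)+\frac12\log|z|\log|1-z|$.

\begin{thm}\label{thm:pot}
For $(x,Q)\in\mathcal U$, evaluation at $(x,Q)$ extends uniquely to a ring homomorphism $\chi\colon QK_T(G/P)\to\R$ with $\chi(\cO^w)>0$ for all $w$. The functions
\[
r_i=\frac{1-Q_i}{1-\chi(\cO^{s_i})}\quad(i\in J),\qquad
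m_i=\frac{\chi(S_{\alpha_i^\lor})}{Q_i}\quad(i\in I)
\]
extend to positive analytic functions on $\mathcal U$, and the following hold.
\begin{enumerate}
\item There is a unique function $\cW$ on $\mathcal U$ with $\cW(x,1)=0$ and
\begin{equation}\label{eq:dW}
d\cW=\sum_{i\in I}\log m_i\;\dlog e^{\varpi_i}-\sum_{i\in J}\log r_i\;\dlog Q_i .
\end{equation}
\item There are finitely many algebraic functions $z_\nu$ of $(x,Q)$ and rational numbers $n_\nu$ such that
\[
\cW-\sum_\nu n_\nu\,\mathrm{L}(z_\nu)-\frac12\sum_{i\in I}\log m_i\log e^{\varpi_i}+\frac12\sum_{i\in J}\log r_i\log Q_i
\]
is locally constant outside a proper analytic subset of $\mathcal U$.
\end{enumerate}
\end{thm}

\subsection{Dilogarithm identity}
Let $\chi_s$ be the homomorphism of Theorem~\ref{thm:pot} at the point where $Q_i=s$ for all $i\in J$.

\begin{thm}\label{thm:dilog}
If $0<e^{\alpha_i}(x)\le1$ for all $i\in I$, then
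\[
-\int_0^1\sum_{i\in J}\log\bigl(1-\chi_s(\cO^{s_i})\bigr)\frac{ds}{s}
=|J|\,\frac{\pi^2}{6}+\sum_{\alpha\in N}\Li\bigl(e^\alpha(x)\bigr).
\]
In the non-equivariant case $x=1$, the value is
\[
\bigl(\dim G/P+\operatorname{rank}\operatorname{Pic}(G/P)\bigr)\frac{\pi^2}{6}.
\]
\end{thm}

\subsection{Macdonald polynomials}
For a dominant weight $\lambda=\sum\lambda_i\varpi_i$, let $E_\lambda(x;q)=P_\lambda(x^{-1};q,0)$ be the symmetric Macdonald polynomial at $t=0$, in the convention of \cite{NS}. It is the graded character of a local Weyl module. We write $q^\lambda$ for the point $Q_i=q^{\lambda_i}$.

\begin{thm}\label{thm:asym}
Let $q=e^{-\hbar}$ with $0<\hbar\le1$, and let $\lambda$ be dominant with $\lambda_j=0$ for $j\in I_P$. Then
\[
\log\bigl(e^\lambda(x)E_\lambda(x;q)\bigr)=\hbar^{-1}\,\cW(x,q^\lambda)+O(1),
\]
uniformly for $x$ in a compact subset of $T_{>0}$ and $\hbar\lambda$ in a bounded set.
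\end{thm}

\subsection{Related works}
The vanishing of a class in $K_2$ was proposed as a quantization condition by Kontsevich and by Gukov and Su\l kowski \cite{GS}. Such classes are also part of the structure of a cluster variety \cite{FG}. For $P=B$, applying $\dlog$ to Theorem~\ref{thm:main} gives an equality of two symplectic forms. That equality is the classical limit of the $q$-Heisenberg action on the $K$-group of the semi-infinite flag manifold \cite{KNS,Kato,Orr}, and we do not claim it as new. Our contribution is its lift to $K_2$, the extension to all $P$, and the consequences above.

The construction of $\chi$ follows the Perron--Frobenius method used in quantum cohomology by Rietsch and by Lam and Rietsch \cite{LR}. The relation between characters, $K_2$ and dilogarithm identities goes back to Kirillov \cite{Kir} and to Frenkel and Szenes \cite{FS}. Evaluating the constant in a degenerate limit is a standard device; see \cite{Nak}. In type $A$, the regime of Theorem~\ref{thm:asym} was studied by Borodin, Corwin and Ferrari \cite{BCF}.

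Two things are not achieved here. First, the functions $z_\nu$ are shown to exist, but no closed formula is given for them. Second, the signs of the structure constants of $QK_T(G/P)$ are now known \cite{Pos}, and positive rules exist for ordinary cohomology in type $A$ \cite{HY,Lam}. A positive rule for quantum $K$-theory is the main remaining problem, and this paper does not solve it.

\subsection*{Organization}
In \S\ref{sec:pre} we collect the results that we quote. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and the other three theorems in \S\ref{sec:pot}. Appendix~\ref{sec:exa} contains examples.

\section{Peterson algebra and Demazure characters: Preliminaries}\label{sec:pre}

\subsection{$K$-theoretic Peterson algebra}
Let $\F$ be the fraction field of $R(T)$, and let
\[
\B=\Z[e^{\alpha},(1-e^\alpha)^{-1}\mid\alpha\in R]\subset\F .
\]
Let $W_\af=W\ltimes Q^\lor$, with $s_0=t_{\theta^\lor}s_\theta$ for the highest root $\theta$. It acts on $\F(q)$ by $w(e^\mu)=e^{w\mu}$ and $t_\gamma(e^\mu)=q^{-\pair{\mu}{\gamma}}e^\mu$. Put $e^{\alpha_0}=qe^{-\theta}$ and
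\[
D_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i)\qquad(i\in I\cup\{0\}).
\]
Products along reduced words define $D_y$ for $y\in W_\af$.

Let $W_\af^0$ be the set of minimal representatives of $W_\af/W$. For $y\in W_\af^0$, write $D_y=\sum f_{\gamma,w}t_\gamma w$ and put
\[
\hat\ell_y=\sum f_{\gamma,w}t_\gamma,\qquad \ell_y=\hat\ell_y|_{q=1}\in\B[Q^\lor].
\]
The difference operator $\hat\ell_y$ agrees with $D_y$ on $W$-invariant functions. The $\ell_y$ form an $R(T)$-basis of a subring $\mathbb L\subset\F[Q^\lor]$ that contains every $t_\gamma$. This is the $K$-theoretic Peterson algebra \cite{LSS}. The group $W$ acts on it diagonally.

The same construction for the extended affine Weyl group gives elements $\ell_{t_\gamma}\in t_\gamma\B[Q^\lor]$ for all anti-dominant coweights $\gamma$. They are $W$-invariant, and $\ell_{t_\beta}\ell_{t_\gamma}=\ell_{t_{\beta+\gamma}}$ (see \cite[Lemma 2.30, Proposition 2.32]{ISY}). We put
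\[
\sigma_i=t_{\varpi_i^\lor}\,\ell_{t_{-\varpi_i^\lor}}\in\B[Q^\lor].
\]
This differs by a monomial from the element so denoted in \cite{IKN}.

\subsection{$K$-theoretic Peterson isomorphism}

\begin{thm}[Kato \cite{Kato,Kato2}]\label{thm:Kato}
The assignment $\ell_{wt_\beta}\mapsto Q^\beta\cO^w$ defines an isomorphism of $R(T)$-algebras from the localization of $\mathbb L$ at the $\ell_{t_\beta}$, for anti-dominant $\beta\in Q^\lor$, onto $QK_T(G/B)[Q^{-1}]$. There is a surjective homomorphism of $R(T)$-algebras $\pi_*\colon QK_T(G/B)\to QK_T(G/P)$ with $\pi_*(Q^\beta\cO^w)=Q^\beta\cO^w$.
\end{thm}

Both maps are equivariant for the left action $w^L$ of $W$; see \cite{IKN}, whose conventions we follow. By definition $S_\gamma=\pi_*(t_\gamma)$, so $w^LS_\gamma=S_{w\gamma}$. We regard $QK_T(G/B)[Q^{-1}]$ as a subring of the fraction field $\cF$ of $\F[Q^\lor]$. Then
\begin{equation}\label{eq:Q}
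Q_i=t_{\alpha_i^\lor}\prod_{j\in I}\sigma_j^{-\pair{\alpha_j}{\alpha_i^\lor}},
\qquad \cO^w\in\B[Q^\lor][\sigma_j^{-1}\mid j\in I].
\end{equation}
In these conventions, the restrictions to fixed points in $K_T(G/P)$ satisfy
\begin{equation}\label{eq:loc}
L_i|_v=e^{v\varpi_i},\qquad \cO^v|_v=\prod_{\beta\in vN\cap R^-}(1-e^\beta).
\end{equation}

\subsection{Level-zero Demazure characters}
For $y\in W_\af$ and dominant $\lambda$, let $V_y^-(\lambda)$ be the Demazure submodule of the level-zero extremal weight module. Let $F_y(\lambda)$ be its graded character after the substitution $e^\mu\mapsto e^{-\mu}$, $q\mapsto q^{-1}$. Put $F_y(\lambda)=0$ if $\lambda$ is not dominant, and $(q)_\lambda=\prod_i\prod_{k=1}^{\lambda_i}(1-q^k)$.

\begin{prop}\label{prop:char}
Let $\lambda$ be dominant and $i\in I$.
\begin{enumerate}
\item[(a)] We have $F_{yt_\beta}(\lambda)=q^{\pair{\lambda}{\beta}}F_y(\lambda)$, $F_y(0)=1$, and $F_e(\lambda)=E_\lambda/(q)_\lambda$. The polynomial $E_\lambda$ is $W$-invariant, and $e^\lambda E_\lambda$ is a polynomial in the $e^{\alpha_j}$ with constant term $1$.
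\item[(b)] $D_yF_e(\lambda)=F_y(\lambda)$ for $y\in W_\af^0$.
\item[(c)] $F_e(\lambda)-F_{s_i}(\lambda)=e^{-\varpi_i}F_e(\lambda-\varpi_i)$.
\item[(d)] For $w,v\in W$ there are $c^i_{wv}(q,Q)\in R(T)[q^{\pm1}][Q_j\mid j\in I]$, independent of $\lambda$, such that
\[
(1-q^{\lambda_i})\,e^{\varpi_i}F_w(\lambda)=\sum_{v\in W}c^i_{wv}(q,q^{\lambda-\varpi_i})\,F_v(\lambda-\varpi_i).
\]
Each $c^i_{wv}$ is a sum of monomials $e^\mu q^nQ^\beta$ with nonnegative coefficients, and $c^i_{w,ws_i}\ne0$.
\end{enumerate}
\end{prop}

Part (a) is in \cite{NS}. Part (b) is the Demazure character formula \cite{KatoD,KNS}, applied along a reduced word of $y$. Parts (c) and (d) are the Chevalley formulas for the weights $-\varpi_i$ and $\varpi_i$; see \cite{KNS,Kato,LNS}, and \cite{KLN} for their form as identities of characters. The monomials in (d) are indexed by admissible subsets in the quantum alcove model. The last assertion holds because $w\to ws_i$ is always an edge of the quantum Bruhat graph. If $\lambda_i=0$, both sides of (c) and of (d) vanish.

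\subsection{The group $K_2$}\label{ssec:K2}
We use the following facts from \cite{Mil,BT}. The group $K_2(k)$ is the quotient of $k^\times\otimes k^\times$ by the elements $z\otimes(1-z)$. For any field extension $k\subset k'$, the kernel of $K_2(k)\to K_2(k')$ is torsion. The group $K_2(\QQ)$ is torsion.

A discrete valuation $v$ has the tame symbol
\[
\partial_v\{a,b\}=(-1)^{v(a)v(b)}\,\overline{a^{v(b)}b^{-v(a)}} .
\]
For a function field, the map $\{a,b\}\mapsto\dlog a\wedge\dlog b$ is a homomorphism on $K_2$. The residue of the image of $\xi$ along a divisor is $\pm\dlog\partial_v\xi$. Finally, an element of $K_2(\QQ(y_1,\dots,y_n))$ whose tame symbols along all prime divisors of $\mathbb A^n_\QQ$ are trivial comes from $K_2(\QQ)$.

\section{Proof of the Steinberg relation}\label{sec:proof}

Until \S\ref{ssec:par} we take $P=B$. We must show that
\[
\Xi=\sum_{i\in I}\{L_i,Q_i\}-\sum_{i\in I}\{e^{\varpi_i},t_{\alpha_i^\lor}\}\in K_2(\cF)
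\]
is torsion. We first show that its tame symbols are constants, and then that these constants are $\pm1$.

\subsection{Difference operators}

\begin{lem}\label{lem:faith}
A finite sum $\sum f_\gamma t_\gamma$, with $f_\gamma\in\F(q)$, that annihilates every $F_e(\lambda)$ is zero.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:char}(a), the $F_e(\lambda)$ span $\QQ(q)\otimes R(T)^W$. The restrictions of the $t_\gamma$ to this ring are distinct ring homomorphisms to $\F(q)$, since the image of the orbit sum of $e^{\varpi_i}$ determines $\pair{\varpi_i}{\gamma}$. Hence they are linearly independent.
\end{proof}

\begin{prop}\label{prop:form}
\begin{enumerate}
\item The $2$-form associated with $\Xi$ is zero.
\item Put $\Lambda_i=\sum_vc^i_{ev}(1,Q)\,\cO^v$. Then
\begin{equation}\label{eq:Lambda}
(1-\cO^{s_i})\Lambda_i=1-Q_i,\qquad
\Lambda_i\cO^w=\sum_{v\in W}c^i_{wv}(1,Q)\,\cO^v .
\end{equation}
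\end{enumerate}
\end{prop}
\begin{proof}
Choose $\gamma\in Q^\lor$ so anti-dominant that the finitely many subscripts of $\hat\ell$ below that involve $\gamma$ lie in $W_\af^0$. Put
\[
\hat\tau_i=e^{\varpi_i}(\hat\ell_{t_\gamma}-\hat\ell_{s_it_\gamma}),
\]
which specializes to $Q^\gamma L_i$ at $q=1$. For anti-dominant $\beta\in Q^\lor$, Proposition~\ref{prop:char}(a)--(c) gives
\[
\hat\ell_{t_\beta}F_e(\lambda)=q^{\pair{\lambda}{\beta}}F_e(\lambda),\qquad
\hat\tau_iF_e(\lambda)=q^{\pair{\lambda}{\gamma}}F_e(\lambda-\varpi_i).
\]
By Lemma~\ref{lem:faith}, the $\hat\ell_{t_\beta}$ commute with each other, and
\begin{equation}\label{eq:qcomm}
\hat\tau_i\hat\ell_{t_\beta}=q^{\pair{\varpi_i}{\beta}}\hat\ell_{t_\beta}\hat\tau_i,\qquad
\hat\tau_i\hat\tau_j=q^{\pair{\varpi_i-\varpi_j}{\gamma}}\hat\tau_j\hat\tau_i .
\end{equation}

The commutator divided by $q-1$ induces a Poisson bracket $[\,,]$ on $\cF$. The pairing $\Pi(a,b)=[a,b]/ab$ on $\cF^\times$ is alternating, and it is a homomorphism in each variable. The $e^\mu$ Poisson commute, the $t_\beta$ Poisson commute, and $\Pi(e^\mu,t_\beta)=\pair{\mu}{\beta}$. From \eqref{eq:qcomm} we get
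\[
\Pi(Q_i,Q_j)=0,\qquad \Pi(L_i,Q_j)=\delta_{ij},
\]
\[
\Pi(L_i,L_j)=\pair{\varpi_i-\varpi_j}{\gamma}-\pair{\varpi_i}{\gamma}+\pair{\varpi_j}{\gamma}=0 .
\]
Thus $(\dlog L_i,\dlog Q_i)_{i}$ and $(\dlog e^{\varpi_i},\dlog t_{\alpha_i^\lor})_{i}$ are symplectic bases of the $2|I|$-dimensional space $\Omega^1_{\cF/\QQ}$ for the same alternating form. This proves (1).

For (2), fix $w$ and write $c^i_{wv}=\sum_\beta c_{v,\beta}Q^\beta$. By Proposition~\ref{prop:char}(d) and Lemma~\ref{lem:faith},
\[
\sum_{v,\beta}c_{v,\beta}\,\hat\ell_{vt_{\gamma+\beta}}\,\hat\tau_i
=q^{-\pair{\varpi_i}{\gamma}}e^{\varpi_i}\bigl(\hat\ell_{wt_{2\gamma}}-\hat\ell_{wt_{2\gamma+\alpha_i^\lor}}\bigr).
\]
At $q=1$ this reads $(1-\cO^{s_i})\sum_vc^i_{wv}(1,Q)\cO^v=(1-Q_i)\cO^w$. The case $w=e$ is the first identity in \eqref{eq:Lambda}. The second follows by cancelling $1-\cO^{s_i}$ in $\cF$.
\end{proof}

\begin{lem}\label{lem:counit}
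There is an $R(T)$-algebra homomorphism $\varepsilon$ from $QK_T(G/B)[Q^{-1}]$ to $R(T)$ that sends all $\cO^w$, $Q_i$ and $t_\gamma$ to $1$. It factors through every $\pi_*$. For all $w\in W$,
\[
\sum_{v\in W}c^i_{wv}(1,1)=e^{\varpi_i}E_{\varpi_i}|_{q=1}.
\]
In particular, $c^i_{wv}(1,Q)$ is a polynomial in the $e^{\alpha_j}$ and the $Q_j$.
\end{lem}
\begin{proof}
The substitution $t_\gamma\mapsto1$ sends $\ell_y$ to $D_y(1)=1$, so it extends to the localization of $\mathbb L$. Its values on the basis show that it factors through $\pi_*$. By \eqref{eq:Lambda}, the sum equals $\varepsilon(\Lambda_i)$ for every $w$. For $w=e$ it is computed by Proposition~\ref{prop:char}(d) with $\lambda=\varpi_i$. The last assertion follows because the coefficients of $c^i_{wv}$ are nonnegative.
\end{proof}

\subsection{Prime factors of the translation classes}
Let $A=\Z[e^{\alpha_i},t_{\alpha_i^\lor}\mid i\in I]$. This is a polynomial ring, and $\B[Q^\lor]$ is a localization of it. Let $\mathcal S_0$ consist of the variables of $A$ and the elements $1-e^\alpha$ for $\alpha\in R^+$. Let $\mathcal S_1$ consist of the other primes of $A$, taken up to sign, that divide $\sigma=\prod_i\sigma_i$. Put $\mathcal S=\mathcal S_0\cup\mathcal S_1$.

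\begin{lem}\label{lem:key}
Every $f\in\mathcal S$ is non-constant and irreducible over $\overline\QQ$. For every prime number $p$, the reductions of the elements of $\mathcal S$ modulo $p$ are multiplicatively independent modulo constants.
\end{lem}
\begin{proof}
Both assertions hold for $\mathcal S_0$, because the positive roots are primitive in the root lattice and pairwise non-proportional.

Newton polytopes will be taken with respect to the variables $t_\gamma$. Let $\rho^\lor=\sum_i\varpi_i^\lor$ and $y=t_{-\rho^\lor}$, so that $\sigma=t_{\rho^\lor}\ell_y$. The element $D_y$ involves only group elements $y'\le y$. Their cosets are of the form $t_\mu W$ with $\mu$ in the convex hull of $W(-\rho^\lor)$. Since $y$ is minimal in its coset, the coefficient of $t_{-\rho^\lor}$ in $\ell_y$ is the leading coefficient of $D_y$ at $q=1$. This is a unit of $\B$. By $W$-invariance, the Newton polytope $\Delta$ of $\sigma$ is a translate of that convex hull, and all its vertex coefficients are units of $\B$. Every edge vector of $\Delta$ is a coroot, and so is primitive in $Q^\lor$.

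Let $f\in\mathcal S_1$. Its vertex coefficients divide units of $\B$, so they are units. Hence its Newton polytope $\Delta_f$ is not a point, and it does not change on reduction modulo $p$.

The normal fan of $\Delta$ refines that of $\Delta_f$. We can therefore choose a linear functional $\xi_f$ that attains its minimum on an edge of $\Delta$ and on an edge of $\Delta_f$. That edge of $\Delta$ is the Minkowski sum of the $\xi_f$-minimal faces of all the prime factors of $\sigma$, and it has lattice length one. So the edge of $\Delta_f$ has length one, and the $\xi_f$-minimal face of $\Delta_g$ is a point for every other $g\in\mathcal S$.

If $f$ split over $\overline\QQ$, its factors would be conjugate and would have the same Newton polytope. This is impossible, since $\Delta_f$ has an edge of length one. If $\prod_{g\in\mathcal S}\bar g^{\,n_g}$ is constant modulo $p$, comparing the $\xi_f$-minimal faces of the numerator and the denominator gives $n_f=0$ for each $f\in\mathcal S_1$. The remaining exponents vanish by the case of $\mathcal S_0$.
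\end{proof}

\subsection{The case $P=B$}

\begin{prop}\label{prop:B}
The element $\Xi$ is torsion.
\end{prop}
\begin{proof}
By \eqref{eq:Q} and the relation $\alpha_j=\sum_i\pair{\alpha_j}{\alpha_i^\lor}\varpi_i$, the element $\Xi$ is the image of
\begin{equation}\label{eq:Xi0}
\Xi_0=\sum_{i\in I}\{1-\cO^{s_i},Q_i\}-\sum_{i\in I}\{e^{\alpha_i},\sigma_i\}\in K_2(\operatorname{Frac}A).
\end{equation}

Let $f\notin\mathcal S$ be a prime of $A$, possibly a prime number. By \eqref{eq:Q} and Lemma~\ref{lem:counit}, the elements $Q_i$, $\sigma_i$ and $e^{\alpha_i}$ are units at $f$, while $1-\cO^{s_i}$ and $\Lambda_i$ are regular at $f$. By \eqref{eq:Lambda}, either $1-\cO^{s_i}$ is a unit at $f$, or $Q_i\equiv1$ modulo $f$. In both cases $\partial_f\{1-\cO^{s_i},Q_i\}=1$. Hence $\partial_f\Xi_0=1$.

Let $f\in\mathcal S$ and $c_f=\partial_f\Xi_0$. The field $\cF$ is finite over $\operatorname{Frac}A$, so the $2$-form of $\Xi_0$ vanishes by Proposition~\ref{prop:form}(1). Taking its residue gives $\dlog c_f=0$, so $c_f$ is algebraic over $\QQ$. Since $f$ is irreducible over $\overline\QQ$, we have $c_f\in\QQ^\times$.

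It follows that $\Xi_0-\sum_{f\in\mathcal S}\{c_f,f\}$ has trivial tame symbols on $\operatorname{Spec}(A\otimes\QQ)$. So it comes from $K_2(\QQ)$. Now take its tame symbol at a prime number $p$. Since $\partial_p\Xi_0=1$, we find that
\[
\prod_{f\in\mathcal S}\bar f^{\,v_p(c_f)}\in\mathbb F_p^\times .
\]
By Lemma~\ref{lem:key}, $v_p(c_f)=0$ for all $f$ and $p$. Thus $c_f=\pm1$, and $2\Xi_0$ comes from the torsion group $K_2(\QQ)$.
\end{proof}

\subsection{Parabolic case}\label{ssec:par}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathfrak p$ be the kernel of $\chi\circ\pi_*$ in the domain $QK_T(G/B)[Q^{-1}]\subset\cF$, and let $k_0\subset k$ be its residue field. Choose a valuation ring $\mathcal V$ of $\cF$ that dominates the local ring at $\mathfrak p$. Its residue field $k'$ contains $k_0$.

Extend the reduction map $\mathcal V^\times\to k'^\times$ to a $\QQ$-linear map
\[
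\phi\colon\cF^\times\otimes\QQ\to k'^\times\otimes\QQ .
\]
We claim that $\{a,b\}\mapsto\{\phi(a),\phi(b)\}$ is a well-defined map from $K_2(\cF)$ to $K_2(k')\otimes\QQ$. We must check the pairs $(z,1-z)$. If both entries are units of $\mathcal V$, the image is a Steinberg relation. If one lies in the maximal ideal, the other reduces to $1$. If $z\notin\mathcal V$, then $\phi(1-z)=\phi(z)$, and the symbol is alternating modulo torsion. This proves the claim.

Apply this map to $\Xi$. For $j\in I_P$ we have $\phi(Q_j)=1$, so the term $\{L_j,Q_j\}$ disappears. All the other entries of $\Xi$ are units at $\mathfrak p$, and they reduce to their values under $\chi$. By Proposition~\ref{prop:B}, the required identity holds in $K_2(k')\otimes\QQ$. By \S\ref{ssec:K2} it holds in $K_2(k_0)\otimes\QQ$, and hence in $K_2(k)\otimes\QQ$.
\end{proof}

\section{The potential and its applications}\label{sec:pot}

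We return to a general $P$. For $i\in J$, we keep the notation $\Lambda_i$ for $\pi_*(\Lambda_i)$, so that \eqref{eq:Lambda} holds in $QK_T(G/P)$. Define the matrix $M_i$ by $\Lambda_i\cO^w=\sum_v(M_i)_{wv}\cO^v$, with $w,v\in W/W_P$. By Lemma~\ref{lem:counit}, its entries are polynomials with nonnegative coefficients in the $a_j=e^{\alpha_j}$ and the Novikov variables.

\subsection{Proof of Theorem~\ref{thm:pot}}
Fix $(x,Q)\in\mathcal U$, and let $M=\sum_{i\in J}M_i$. For every $w\in W$ and $i\in J$, the entry of $M$ at $(wW_P,ws_iW_P)$ is positive, by Proposition~\ref{prop:char}(d). For $i\in I_P$ these two cosets coincide. Hence $M$ is irreducible.

Let $p$ be the Perron--Frobenius eigenvector of $M$ with $p_e=1$, and define a linear functional by $\chi(\cO^w)=p_w$. For every $b$, the functional $\chi(b\,\cdot)$ lies in the same one-dimensional eigenspace. So it equals $\chi(b)\chi$, and $\chi$ is a ring homomorphism. Conversely, a homomorphism that is positive on the Schubert classes gives a positive eigenvector of $M$, so it equals $\chi$.

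The eigenvalue is simple, so $\chi$ depends analytically on $(x,Q)$. By \eqref{eq:Lambda}, $r_i=\chi(\Lambda_i)>0$. This number is the spectral radius of $M_i$, since $p$ is a positive eigenvector of $M_i$. At $Q=1$, uniqueness gives $\chi=\varepsilon$, so $m_i(x,1)=1$. The function $m_i$ never vanishes, because Seidel classes are units. Hence it is positive on the connected set $\mathcal U$.

Now regard $\chi$ as a homomorphism to the ring of analytic functions on $\mathcal U$. Let $k$ be the fraction field of its image. It is a finite extension of the field of rational functions in $(x,Q)$. Since $\chi(L_i)=e^{\varpi_i}(1-Q_i)/r_i$, Theorem~\ref{thm:main} becomes
\begin{equation}\label{eq:K2pos}
\sum_{i\in I}\{m_i,e^{\varpi_i}\}-\sum_{i\in J}\{r_i,Q_i\}=0\quad\text{in }K_2(k)\otimes\QQ .
\end{equation}
Applying $\dlog$ shows that the right-hand side of \eqref{eq:dW} is closed. It restricts to zero on $\{Q=1\}$, and $\mathcal U$ is contractible. This proves (1).

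By \eqref{eq:K2pos}, there are $z_\nu\in k\setminus\{0,1\}$ and $n_\nu\in\QQ$ such that
\[
\sum_{i\in I}m_i\wedge e^{\varpi_i}-\sum_{i\in J}r_i\wedge Q_i=\sum_\nu n_\nu\,z_\nu\wedge(1-z_\nu)
\quad\text{in }\textstyle\bigwedge^2(k^\times\otimes\QQ).
\]
Apply the linear map $a\wedge b\mapsto\frac12(\log|a|\,\dlog|b|-\log|b|\,\dlog|a|)$. The right-hand side becomes $\sum n_\nu\,d\mathrm L(z_\nu)$. The left-hand side becomes the differential of
\[
\cW-\frac12\sum_{i\in I}\log m_i\log e^{\varpi_i}+\frac12\sum_{i\in J}\log r_i\log Q_i .
\]
This proves (2).\qed

\subsection{Classical limit of the Seidel classes}
Over $\F$, the ring $K_T(G/P)$ is a product of copies of $\F$, one for each fixed point. By Hensel's lemma, restriction to the fixed point $v$ lifts uniquely to a homomorphism $\psi_v\colon QK_T(G/P)\to\F[[Q]]$. By uniqueness, $\psi_{wv}(w^Lb)=w(\psi_v(b))$.

\begin{lem}\label{lem:limit}
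For $\gamma\in Q^\lor$, the element $Q^{-\gamma}\psi_e(S_\gamma)$ lies in $\F[[Q]]$ and has constant term $\prod_{\alpha\in N}(1-e^\alpha)^{-\pair{\alpha}{\gamma}}$.
\end{lem}
\begin{proof}
The assertion is multiplicative in $\gamma$, and the coroots of the negative long roots generate $Q^\lor$. So we may take $\gamma=v^{-1}\theta^\lor$ with $v^{-1}\theta<0$. By $W$-equivariance, we must show that $Q^{-\gamma}\psi_v(S_{\theta^\lor})$ is a power series with constant term
\begin{equation}\label{eq:goal}
\prod_{\beta\in vN}(1-e^\beta)^{-\pair{\beta}{\theta^\lor}} .
\end{equation}

Put $u=s_\theta v$. For sufficiently anti-dominant $\eta\in Q^\lor$, we have $s_0ut_\eta=vt_{\gamma+\eta}>ut_\eta$ in $W_\af^0$. So $D_{vt_{\gamma+\eta}}=D_0D_{ut_\eta}$. Passing to $\mathbb L$, dividing by $\ell_{t_\eta}$ and applying $\pi_*$, we obtain
\begin{equation}\label{eq:D0}
e^\theta S_{\theta^\lor}\cdot s_\theta^L\cO^u=\cO^u-(1-e^\theta)Q^\gamma\cO^v .
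\end{equation}

By \eqref{eq:loc}, the constant term of $\psi_v(s_\theta^L\cO^u)$ is the product of the $1-e^\beta$ over those $\beta\in vN$ with $s_\theta\beta<0$. If $\pair{\beta}{\theta^\lor}\neq0$, then $\beta$ has the sign of $\pair{\beta}{\theta^\lor}$, and $s_\theta\beta$ has the opposite sign. Hence $\psi_v(\cO^v)/\psi_v(s_\theta^L\cO^u)$ has constant term
\[
C=\prod_{\beta\in vN}(1-e^\beta)^{-\operatorname{sgn}\pair{\beta}{\theta^\lor}} .
\]
Recall that $|\pair{\beta}{\theta^\lor}|\le1$ unless $\beta=\pm\theta$.

Suppose that $v^{-1}\theta\in R_P$. Then $\cO^u=\cO^v$ and $Q^\gamma=1$, so \eqref{eq:D0} gives the constant term $C$. This is \eqref{eq:goal}, since $\pm\theta\notin vN$.

Suppose that $v^{-1}\theta\notin R_P$. Then $Q^{-\gamma}$ is a monomial of positive degree, so \eqref{eq:D0} gives the constant term $(1-e^{-\theta})C$. This is \eqref{eq:goal}, since $-\theta\in vN$.
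\end{proof}

\subsection{Proof of Theorem~\ref{thm:dilog}}
For $a\in[0,1]^I$ and $s\in[0,1]$, let $r_i(a,s)$ be the spectral radius of $M_i$ at $e^{\alpha_j}=a_j$ and $Q=(s,\dots,s)$. It is continuous and nondecreasing in each variable, and it extends the function $r_i$. Since $-\int_0^1\log(1-s)\,ds/s=\pi^2/6$, it suffices to prove that
\begin{equation}\label{eq:f}
f(a):=\int_0^1\sum_{i\in J}\log r_i(a,s)\,\frac{ds}{s}=\sum_{\alpha\in N}\Li(e^\alpha).
\end{equation}

By \eqref{eq:loc} and \eqref{eq:Lambda}, the eigenvalues of $M_i$ at $Q=0$ are the $e^{\varpi_i-w\varpi_i}$. So $r_i(a,0)=1$. At $a=1$, the characteristic polynomial of $M_i$ is $(z-1)^n+O(s)$, where $n=|W/W_P|$. Hence there is a constant $c$ such that
\[
1\le r_i(a,s)\le r_i(1,s)\le1+cs^{1/n}.
\]
By dominated convergence, $f$ is continuous on $[0,1]^I$. At $a=0$, the row sums of $M_i$ are at most $1$, by Lemma~\ref{lem:counit} and Proposition~\ref{prop:char}(a). So $r_i(0,s)=1$ and $f(0)=0$.

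Let $a\in(0,1)^I$, and let $x\in T_{>0}$ be the corresponding point. By \eqref{eq:dW}, $f(a)=\lim_{s\to0}\cW(x,s)$. At $Q=0$, the largest eigenvalue of $M$ is simple, and it belongs to the fixed point $e$. Therefore $\chi$ extends analytically to a neighbourhood of $(x,0)$, and its Taylor series in $Q$ is $\psi_e$. By Lemma~\ref{lem:limit}, the functions $m_i$ extend analytically as well. So, locally uniformly in $a$,
\begin{align*}
\lim_{s\to0}d_x\cW(x,s)
&=-\sum_{i\in I}\sum_{\alpha\in N}\pair{\alpha}{\alpha_i^\lor}\log(1-e^\alpha)\,\dlog e^{\varpi_i}\\
&=-\sum_{\alpha\in N}\log(1-e^\alpha)\,\dlog e^\alpha
=d\sum_{\alpha\in N}\Li(e^\alpha).
\end{align*}
The two sides of \eqref{eq:f} thus differ by a constant on the open cube. Both are continuous on the closed cube and vanish at $a=0$, so they are equal.\qed

\subsection{Proof of Theorem~\ref{thm:asym}}
Put $H_w(\mu)=e^\mu(q)_\mu F_w(\mu)$. For dominant $\mu$, Proposition~\ref{prop:char} gives
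\[
H_w(0)=1,\qquad H_w(\mu+\varpi_i)=\sum_{v\in W}c^i_{wv}(q,q^\mu)\,H_v(\mu).
\]
Take $\mu$ supported on $J$ and $i\in J$, and put $p_w(Q)=\chi(\cO^w)$. By \eqref{eq:Lambda},
\[
\sum_{v\in W}c^i_{wv}(1,q^\mu)\,p_v(q^\mu)=r_i(x,q^\mu)\,p_w(q^\mu),
\]
and $p_w(1)=1$.

The points $(x,q^\mu)$ stay in a compact subset of $\mathcal U$. So the following estimates are uniform:
\[
c^i_{wv}(q,q^\mu)=e^{O(\hbar)}c^i_{wv}(1,q^\mu),\qquad
p_w(q^{\mu+\varpi_i})=e^{O(\hbar)}p_w(q^\mu),
\]
\[
\log r_i(x,q^\mu)=\hbar^{-1}\bigl(\cW(x,q^{\mu+\varpi_i})-\cW(x,q^\mu)\bigr)+O(\hbar).
\]
The first holds because $c^i_{wv}$ has nonnegative coefficients, and the third follows from \eqref{eq:dW}. All terms of the recursion are nonnegative, so induction on $|\lambda|=\sum_i\lambda_i$ yields
\[
H_w(\lambda)=p_w(q^\lambda)\exp\bigl(\hbar^{-1}\cW(x,q^\lambda)+O(\hbar|\lambda|)\bigr).
\]
The case $w=e$ is the theorem.\qed

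\appendix
\section{Examples}\label{sec:exa}
The following computations are not used in the proofs. They serve as checks.

\subsection{Type $A_1$}
Put $a=e^\alpha$, $b=t_{\alpha^\lor}$ and $z=1-\cO^{s_1}$. Then
\[
\sigma_1=\frac{1-ab}{1-a}=\frac1{1-az},\qquad z=\frac{1-b}{1-ab},\qquad Q=\frac b{\sigma_1^2}=(1-z)(1-az).
\]
The element \eqref{eq:Xi0} is
\[
\{z,Q\}+\{a,1-az\}=\{z,1-z\}+\{az,1-az\}=0 .
\]
As $Q$ increases from $0$ to $1$, the variable $z$ decreases from $1$ to $0$. The integral in Theorem~\ref{thm:dilog} is
\[
-\int_0^1\Bigl(\frac1{1-z}+\frac a{1-az}\Bigr)\log z\,dz=\frac{\pi^2}6+\Li(a).
\]

\subsection{Quadrics}
Let $G/P$ be a quadric of dimension $n\ge3$, and let $z=[\cO(-1)]$ in the non-equivariant ring. The hypergeometric $J$-function of \cite{GT} gives the relation $(1-z)^{n+2}=Q(1-z^2)^2$. So $Q=(1-z)^n/(1+z)^2$ on the positive branch, and the integral is
\[
-\int_0^1\Bigl(\frac n{1-z}+\frac2{1+z}\Bigr)\log z\,dz
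=n\,\frac{\pi^2}6+2\cdot\frac{\pi^2}{12}=(n+1)\,\frac{\pi^2}6 .
\]

\begin{thebibliography}{KNS}
\bibitem[ACT]{ACT} D.~Anderson, L.~Chen, H.-H.~Tseng, \emph{On the finiteness of quantum $K$-theory of a homogeneous space}, Int. Math. Res. Not. (2022).
\bibitem[BT]{BT} H.~Bass, J.~Tate, \emph{The Milnor ring of a global field}, Lecture Notes in Math. 342 (1973).
\bibitem[BCF]{BCF} A.~Borodin, I.~Corwin, P.~Ferrari, \emph{Anisotropic $(2+1)$d growth and Gaussian limits of $q$-Whittaker processes}, Probab. Theory Related Fields 172 (2018).
\bibitem[FG]{FG} V.~Fock, A.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[FS]{FS} E.~Frenkel, A.~Szenes, \emph{Crystal bases, dilogarithm identities and torsion in algebraic $K$-theory}, J. Amer. Math. Soc. 8 (1995).
\bibitem[GT]{GT} A.~Givental, V.~Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-$0$ quantum $K$-theory}, Math. Sci. Res. Inst. Publ. 62 (2014).
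\bibitem[GK]{GK} V.~Gorbounov, C.~Korff, \emph{Quantum integrability and generalised quantum Schubert calculus}, Adv. Math. 313 (2017).
\bibitem[GS]{GS} S.~Gukov, P.~Su\l kowski, \emph{A-polynomial, B-model, and quantization}, J. High Energy Phys. (2012).
\bibitem[HY]{HY} R.~Hodges, H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.
\bibitem[IKN]{IKN} T.~Ikeda, T.~Kouno, S.~Naito, \emph{Seidel product formula in equivariant quantum $K$-theory of flag varieties}, arXiv:2602.24050.
\bibitem[ISY]{ISY} T.~Ikeda, M.~Shimozono, K.~Yamaguchi, \emph{Equivariant $K$-homology of affine Grassmannian and $K$-theoretic double $k$-Schur functions}, preprint (2024).
\bibitem[KW]{KW} A.~Kapustin, B.~Willett, \emph{Wilson loops in supersymmetric Chern--Simons-matter theories and duality}, arXiv:1302.2164.
\bibitem[Ka1]{KatoD} S.~Kato, \emph{Demazure character formula for semi-infinite flag varieties}, Math. Ann. 371 (2018).
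\bibitem[Ka2]{Kato} S.~Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.
\bibitem[Ka3]{Kato2} S.~Kato, \emph{On quantum $K$-groups of partial flag manifolds}, arXiv:1906.09343.
\bibitem[KNS]{KNS} S.~Kato, S.~Naito, D.~Sagaki, \emph{Equivariant $K$-theory of semi-infinite flag manifolds and the Pieri--Chevalley formula}, Duke Math. J. 169 (2020).
\bibitem[Kir]{Kir} A.~N.~Kirillov, \emph{Dilogarithm identities}, Progr. Theoret. Phys. Suppl. 118 (1995).
\bibitem[KLN]{KLN} T.~Kouno, C.~Lenart, S.~Naito, \emph{New structure on the quantum alcove model with applications to representation theory and Schubert calculus}, J. Comb. Algebra 7 (2023).
\bibitem[Lam]{Lam} T.~Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.
\bibitem[LR]{LR} T.~Lam, K.~Rietsch, \emph{Total positivity, Schubert positivity, and geometric Satake}, J. Algebra 460 (2016).
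\bibitem[LSS]{LSS} T.~Lam, A.~Schilling, M.~Shimozono, \emph{$K$-theory Schubert calculus of the affine Grassmannian}, Compos. Math. 146 (2010).
\bibitem[LNS]{LNS} C.~Lenart, S.~Naito, D.~Sagaki, \emph{A general Chevalley formula for semi-infinite flag manifolds and quantum $K$-theory}, Selecta Math. 30 (2024).
\bibitem[Mil]{Mil} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970).
\bibitem[NS]{NS} S.~Naito, D.~Sagaki, \emph{Demazure submodules of level-zero extremal weight modules and specializations of Macdonald polynomials}, Math. Z. 283 (2016).
\bibitem[Nak]{Nak} T.~Nakanishi, \emph{Dilogarithm identities for conformal field theories and cluster algebras: simply laced case}, Nagoya Math. J. 202 (2011).
\bibitem[NSh]{NSh} N.~Nekrasov, S.~Shatashvili, \emph{Supersymmetric vacua and Bethe ansatz}, Nuclear Phys. B Proc. Suppl. 192--193 (2009).
\bibitem[Orr]{Orr} D.~Orr, \emph{Equivariant $K$-theory of the semi-infinite flag manifold as a nil-DAHA module}, Selecta Math. 29 (2023).
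\bibitem[Pos]{Pos} \emph{Positivity in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.
\end{thebibliography}
\end{document}
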